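# The exact plug-and-play stability condition for distributed optimal secondary frequency control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasis, Monshizadeh, Devane and Lestas proved that a distributed primal–dual frequency controller converges to an optimal dispatch on every network if each bus is dissipative. For the same controller and smooth bus dynamics, we replace dissipativity by a decentralized condition that is necessary and sufficient for robust small-signal stability on every network. At each frequency the buses must share an $\ell^p$ multiplier, for some $p\in[1,\infty]$. Non-quadratic multipliers cannot be avoided. In an example with damping $\lambda$, passivity multipliers certify droop gains of order at most $\sqrt\lambda$, while the true limit is asymptotic to $4\lambda/(e\log\lambda)$.

## 1. Known results and what is new

The main theorem of Kasis et al. [1, Theorem 2] assumes a dissipativity inequality at every bus. It concludes that, on any network, solutions starting near an equilibrium converge to a set of equilibria with nominal frequency and minimal cost. Appendix B of [1] shows that the inequality is necessary for passivity of a bus. It does not address necessity for stability.

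Related work modifies the controller to accommodate turbine dynamics [2, 3] or delays [4]. The least restrictive decentralized tests for grids work in the frequency domain. They include:

- scalar multipliers (Pates and Mallada [5]);
- frequency-dependent matrix multipliers (Vorobev et al. [6], Gorbunov et al. [7]);
- quadratic constraints (Hallinan and Lestas [8]);
- frequency-wise combinations with diagonal dominance (Stojanović et al. [9]).

These tests are sufficient conditions. Converse passivity theorems [10] quantify over all passive environments, a much larger class than networks. Exact criteria such as [11] concern one given network. To my knowledge, the families of buses that this controller stabilizes on every network have not been characterized.

This paper proves the following.

1. **An exact condition (Theorem 1).** It characterizes stability on all networks and gives the exact robustness margin. Dissipativity is the special case of one fixed multiplier with $p=2$.
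2. **A stronger conclusion (Corollary 2).** Under the weaker condition, solutions of the nonlinear system converge exponentially to a single optimal equilibrium.
3. **An unbounded gain over multiplier tests (Theorem 3).** We find a sharp droop limit that no combination of passivity multipliers and diagonal dominance can reach.

As in [1], convergence is local and line weights are arbitrary. We assume differentiable bus dynamics with nondegenerate linearization. The theorem of [1] also allows nonsmooth or degenerate dynamics, which we do not treat.

The sector in Lemma 4 is due to Liskevich and Perelmuter [12]. Aminzare and Sontag [13] used weighted $\ell^p$ norms as a sufficient test against diffusive instability. The main new step here is the converse in Section 5.

## 2. Model and results

The model of [1] is

$$
\begin{aligned}
\dot\theta_j&=\omega_j, &
M_j\dot\omega_j&=P_j-U_j-P^L_j-\sum_i B_{ji}\sin(\theta_j-\theta_i),\\
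\Gamma\dot\psi&=D^{T}z, &
\gamma_j\dot z_j&=-P_j+P_j^L-(D\psi)_j .
\end{aligned}\tag{1}
$$

The susceptances $B_{ij}=B_{ji}\ge0$ define a connected graph. The matrix $D$ is the incidence matrix of a connected communication graph, and $\Gamma$ is positive diagonal. The power command is $z_j$, the demand $P^L_j$ is constant, and $M_j=0$ at load buses. The nominal line flows of [1] are absorbed into $P^L$ and $\psi$.

The net controllable supply $P_j$ is the output of a finite-dimensional system with input $(-\omega_j,z_j)$. The uncontrollable load $U_j$ is the output of one with input $\omega_j$.

Consider an equilibrium with $\omega^*=0$ and $|\theta_i^*-\theta_j^*|<\pi/2$ on every line. Assume that these systems are $C^1$ near it, with Hurwitz state Jacobians. At each bus put $x=(x_1,x_2)=(-\omega,z-z^*)$. The linearizations then have the form

$$\Delta P=a(s)x_1+b(s)x_2,\qquad -\Delta U=u(s)x_1 .$$

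### Devices and networks

A **device** is a tuple $(M,\gamma,a,b,u)$ with $M\ge0$, $\gamma>0$, and $a,b,u$ proper stable real-rational functions, such that

$$b(0)>0,\qquad u(0)>0,\qquad a(\infty)+u(\infty)>0\ \text{ if }M=0. \tag{2}$$

Its matrices are

$$Z(s)=\begin{pmatrix}Ms+a+u&b\\ a&\gamma s+b\end{pmatrix},\qquad Y(s)=sZ(s).$$

Let $\mathcal F$ be a nonempty, possibly infinite, family of devices. A **network** consists of $n\ge1$ devices from $\mathcal F$, with repetitions allowed, and two Laplacians $L_1,L_2$ of connected weighted graphs. In (1), $L_1$ has weights $B_{ij}\cos(\theta_i^*-\theta_j^*)$ and $L_2=D\Gamma^{-1}D^T$.

Write $X\in\mathbb C^{2n}$ as $X_j=(X_{j1},X_{j2})$, $j=1,\dots,n$. Let $L$ act as $L_k$ on the $k$-th components, which we call layer $k$. Put

$$T(s)=\bigoplus_j Y_j(s)+L .$$

The network is **stable** if $s^{-2}\det T(s)$ has no zero in $\operatorname{Re}s\ge0$. Section 3 shows that this is exponential stability of the linearization of (1), modulo uniform phase shifts and circulations of $\psi$. The family $\mathcal F$ is **plug-and-play** if all its networks are stable.

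For $\varepsilon>0$, let $\mathcal F_\varepsilon$ be obtained from $\mathcal F$ by replacing $u$ with $u+\delta$, for every proper stable real-rational $\delta$ with $\|\delta\|_\infty<\varepsilon$. We only consider $\varepsilon$ for which (2) holds throughout $\mathcal F_\varepsilon$.

### The certificate

For $1\le p<\infty$ define the sector

$$\Sigma_p=\{c\in\mathbb C:\ \operatorname{Re}c\ge|1-2/p|\,|c|\}.$$

The expression $|\xi|^{p-2}\xi$ is read as $0$ at $\xi=0$.

**Definition.** An **$\ell^p$ certificate** for $\mathcal F$ at frequency $\nu>0$ with margin $\varepsilon\ge0$ is a pair of nonzero numbers $c_1,c_2\in\Sigma_p$ such that every device satisfies

$$Q(x):=\operatorname{Re}\sum_{k=1}^2c_k|x_k|^{p-2}\bar x_k\,(Y(i\nu)x)_k\ \ge\ \varepsilon\nu|c_1||x_1|^p\qquad(x\in\mathbb C^2). \tag{3}$$

An **$\ell^\infty$ certificate** is a number $\rho>0$ such that every device satisfies, at $s=i\nu$,

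$$\operatorname{Re}Y_{11}\ge\rho|Y_{12}|+\varepsilon\nu,\qquad \rho\operatorname{Re}Y_{22}\ge|Y_{21}|. \tag{4}$$

A **certificate** is an $\ell^p$ certificate for some $p\in[1,\infty]$. The exponent and multipliers may depend on $\nu$.

Each device checks the certificate separately. Minimizing over phases reduces (3) to

$$\operatorname{Re}(c_1Y_{11})+r^p\operatorname{Re}(c_2Y_{22})-\big|c_1Y_{12}r+\overline{c_2Y_{21}}\,r^{p-1}\big|\ge\varepsilon\nu|c_1|\qquad(r>0),$$

which for fixed $p$ is a convex constraint on $(c_1,c_2)$.

We also need two conditions on each device.

- **(C1)** $\det Z(s)\ne0$ for $\operatorname{Re}s\ge0$; that is, the bus is stable in isolation.
- **(C2)** $b(i\nu)\neq0$ for all $\nu>0$.

Call $\mathcal F$ **coupled** if for every $\nu>0$ some device has $a(i\nu)\ne0$. One device whose droop response has no imaginary zeros is enough.

**Theorem 1.**

(a) Suppose (C1) and (C2) hold and at every $\nu>0$ there is a certificate with some positive margin. Then $\mathcal F$ is plug-and-play.

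(b) If $\mathcal F$ is coupled and plug-and-play, then (C1) and (C2) hold and at every $\nu>0$ there is a certificate with margin $0$.

(c) Let $\mathcal F$ be coupled and $\varepsilon>0$. Then $\mathcal F_\varepsilon$ is plug-and-play **if and only if** $\mathcal F$ satisfies (C1) and (C2) and has a certificate with margin $\varepsilon$ at every $\nu>0$.

**Corollary 2.** Suppose the linearized buses of (1) satisfy the hypotheses of Theorem 1(a). Then every solution starting near the equilibrium converges exponentially to a single equilibrium, which has $\omega=0$ and the same supplies and line flows as the given one.

Suppose also that generators and controllable loads have strictly convex $C^1$ costs $C_j$ and $C_{dj}$. Suppose their steady-state outputs at $\omega=0$ are $(C_j')^{-1}(f(z_j))$ and $(C_{dj}')^{-1}(-f(z_j))$, clipped to their limits, for a common function $f$. Then the limit minimizes total cost subject to power balance and the limits.

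The last hypothesis is the steady-state condition of [1, Theorem 1], imposed only at $\omega=0$.

**Comparison with earlier tests.** For linear devices, the dissipativity assumption of [1] gives $\operatorname{Re}x^*Z(s)x\ge0$ in $\operatorname{Re}s\ge0$, strictly when $x_1\neq0$. It also excludes imaginary zeros of $b$. This implies (C1), (C2), and (3) with $p=2$, $c_1=c_2=-i$ and a positive margin at each frequency.

The test of [6, 7] asks for a common matrix $C(\nu)$ such that $CY$ has positive definite Hermitian part for every device, and nonnegative Hermitian part for every line. Here the lines have matrices $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$. This forces $C=\operatorname{diag}(c_1,c_2)$ with $\operatorname{Re}c_k\ge0$, so that test is the case $p=2$. The cases $p=1$ and $p=\infty$ are forms of column and row diagonal dominance.

To see that other exponents matter, take two devices with $M=\gamma=m>0$:

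- a controllable load $A$, with $a=0$ and $b=u=1$;
- a generator bus $B$, with $a=K/(1+s)$, $b=1$ and $u=\lambda$, where $K,\lambda>0$.

Let $K^*(\lambda)$ be the supremum of the gains $K$ for which $\{A,B\}$ is plug-and-play for some $m>0$.

**Theorem 3.** As $\lambda\to\infty$,

$$K^*(\lambda)\sim\frac4e\,\frac{\lambda}{\log\lambda}.$$

Certificates with $p\in\{1,2,\infty\}$ exist at all frequencies only if $K^2\le32(\lambda+K+1)$. Any fixed finite set of exponents certifies only $K=O(\lambda^\beta)$, for some $\beta<1$.

## 3. Preliminaries

For $\xi,\eta\in\mathbb C$ write $\langle\xi,\eta\rangle=\operatorname{Re}\bar\xi\eta$. A map $\phi:\mathbb C\to\mathbb C$ is *monotone* if $\langle\phi(\xi)-\phi(\eta),\xi-\eta\rangle\ge0$ for all $\xi,\eta$. We write $F|_S$ for the orthogonal compression of a matrix $F$ to a subspace $S$.

**Lemma 4.** For $1\le p<\infty$, the map $\phi(\xi)=\bar c|\xi|^{p-2}\xi$ is monotone if and only if $c\in\Sigma_p$.

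*Proof.* For $h=h_1+ih_2$,

$$\langle D\phi(1)h,h\rangle=\operatorname{Re}c\,\big((p-1)h_1^2+h_2^2\big)-(p-2)\operatorname{Im}c\;h_1h_2 .$$

This form is nonnegative exactly when $\operatorname{Re}c\ge0$ and $(p-2)^2(\operatorname{Im}c)^2\le4(p-1)(\operatorname{Re}c)^2$. That is the condition $c\in\Sigma_p$, so it is necessary.

Conversely, if $c\in\Sigma_p$, rotation and scaling make the form nonnegative at every $\xi\ne0$. Integration gives the monotonicity inequality on segments avoiding $0$. Continuity extends it to all nonzero $\xi,\eta$. For $\eta=0$ it reads $\operatorname{Re}c\,|\xi|^p\ge0$. ∎

**Lemma 5.** If $F$ and $F^*$ vanish on a subspace $S$, then as $t\to0$, uniformly for bounded $F$ and $G$,

$$t^{-\dim S}\det(F+tG)\to\det(F|_{S^\perp})\det(G|_S).$$

*Proof.* Use block form for $S^\perp\oplus S$ and divide the rows belonging to $S$ by $t$. ∎

**The characteristic polynomial.** Let $A_j$ be the Hurwitz state matrix of the supply and load dynamics at bus $j$. Put

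$$\chi(s)=\det T(s)\prod_j\det(sI-A_j).$$

The linearization of (1) is $Z_jX_j=-v_j$, $\dot v=LX$, where the two layers of $v$ are $-L_1(\theta-\theta^*)$ and $D(\psi-\psi^*)$.

By (2), bus $j$ is a proper system with transfer matrix $Z_j^{-1}$. Its characteristic polynomial is a positive multiple of $\det Z_j(s)\det(sI-A_j)$. Closing the loop with $v\in\mathbb R^{2n}$ multiplies the product of these polynomials by $\det(sI+L\bigoplus_j Z_j^{-1})$.

Thus $\chi$ is a positive multiple of the closed-loop characteristic polynomial, and its degree and leading coefficient do not depend on $L$. For connected graphs, the actual states form the invariant subspace $v\in\operatorname{ran}L$. It has codimension two, and the quotient dynamics are zero. So the eigenvalues of the linearization are the roots of $\chi(s)/s^2$.

## 4. Sufficiency

**Lemma 6.** Suppose there is a certificate with positive margin at $\nu$. Suppose also that for every device $b(i\nu)\ne0$ and the second row of $Y(i\nu)$ is nonzero. Then $T(i\nu)$ is invertible for all graphs, connected or not.

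*Proof.* Let $T(i\nu)X=0$.

If $p<\infty$, put $\phi_k(\xi)=\bar c_k|\xi|^{p-2}\xi$. Pair equation $(j,k)$ with $\phi_k(X_{jk})$ and sum. With $w^{(k)}_{ij}$ the edge weights of layer $k$,

$$0=\sum_jQ_j(X_j)+\sum_k\sum_{i<j}w^{(k)}_{ij}\big\langle\phi_k(X_{ik})-\phi_k(X_{jk}),X_{ik}-X_{jk}\big\rangle .$$

By Lemma 4 and (3), every $X_{j1}$ is zero. Equation $(j,1)$ then reads $i\nu\, b_j(i\nu)X_{j2}=0$, so $X=0$.

If $p=\infty$, suppose $h=\max_j\max(|X_{j1}|,|X_{j2}|/\rho)>0$. At an index $(j,k)$ attaining the maximum, $\langle X_{jk},(LX)_{jk}\rangle\ge0$. Equality requires all neighbours in layer $k$ to have the value $X_{jk}$.

If the maximum is attained with $k=1$, then (4) gives $\langle X_{j1},(Y_jX_j)_1\rangle>0$, a contradiction. Otherwise $|X_{j2}|=\rho h$ and $|X_{j1}|<h$ for some $j$, and (4) gives

$$\langle X_{j2},(Y_jX_j)_2\rangle\ge\rho h\,|Y_{j,21}|\,(h-|X_{j1}|)\ge0 .$$

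Hence $Y_{j,21}=0$ and $(LX)_{j2}=0$. Equation $(j,2)$ then gives $Y_{j,22}=0$, contrary to the hypothesis. ∎

### Proof of Theorem 1(a)

Start with isolated buses. Insert the power lines one at a time, and then the communication links, raising each weight continuously from zero. By Lemma 6, $\chi$ never has a nonzero imaginary root.

To control the root at zero, let $q=\dim\ker L$. Applying Lemma 5 to $T=L+s\bigoplus_j Z_j(s)$ gives

$$\lim_{s\to0}s^{-q}\det T(s)=\det\big(L|_{(\ker L)^\perp}\big)\,\det\Big(\big(\textstyle\bigoplus_jZ_j(0)\big)\big|_{\ker L}\Big).$$

The first factor is positive. To find the sign of the second, write the bilinear form in the basis of indicator vectors of the connected components of the two layers.

At every stage, each communication component $C'$ lies inside a power component $C$. From the row of $C$ subtract the rows of all $C'\subseteq C$. The matrix becomes triangular, with diagonal entries $\sum_{j\in C}u_j(0)$ and $\sum_{j\in C'}b_j(0)$. These are positive. Hence $\chi=s^q\chi_0$ with $\chi_0(0)>0$.

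Initially $\chi_0$ is Hurwitz, by (C1). While $q$ is constant, its roots move continuously and avoid the imaginary axis, so it stays Hurwitz.

When a new edge joins two components, $q$ drops by one. At weight zero, $\chi/s^{q-1}$ has one simple root at $0$ and all its other roots in the open left half-plane. For a small positive weight, the root near $0$ is real. It is negative, because the constant and leading coefficients are both positive. So $\chi_0$ is Hurwitz throughout, and at the end $q=2$. ∎

### Proof of Corollary 2

By (2) and the implicit function theorem, the load-bus frequencies are locally $C^1$ functions of the other variables. Take $\theta$ modulo uniform shifts and replace $\psi$ by $D\psi$. Then (1) is a $C^1$ differential equation, and its Jacobian is Hurwitz by Theorem 1(a). The equilibrium is therefore locally exponentially stable. Since $\dot\theta$ and $\dot\psi$ decay exponentially, $\theta$ and $\psi$ themselves converge exponentially.

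At equilibrium all $z_j$ equal one value $z^*$, and $\sum_j P_j=\sum_j P_j^L$. By the steady-state condition, each output minimizes, within its limits, its own term of the Lagrangian with multiplier $f(z^*)$. So the dispatch is optimal. ∎

## 5. Necessity

**Proposition 7.** Suppose that no network from $\mathcal F$ has a zero of $\det T$ in $\mathbb C_+=\{\operatorname{Re}s>0\}$. Fix $\nu>0$ such that $a(i\nu)\ne0$ for some device and $b(i\nu)\ne0$ for some device. Then $\mathcal F$ has a certificate with margin $0$ at $\nu$.

We first enlarge the class of networks, so that linear programming duality produces monotone nonlinear multipliers. A growth estimate gives compactness. A fixed-point argument of Krein–Rutman type then turns the multipliers into powers.

### Step 1. Generalized networks

A *generalized network* consists of:

- devices $Y_1,\dots,Y_n$ from $\mathcal F$ with masses $\mu_j\ge0$;
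- the Hermitian matrix $L$ of a finite sum of forms $w|X_{ik}-\zeta X_{jk}|^2$, where $w\ge0$ and $|\zeta|=1$;
- a subspace $S\subseteq\mathbb C^{2n}$ defined by finitely many equations $X_{ik}=\zeta X_{jk}$ with $|\zeta|=1$.

We allow $i=j$. Put $T(s)=\bigoplus_j\mu_jY_j(s)+L$.

**Claim.** *If $s\in\mathbb C_+$, $X\in S$ and $T(s)X\perp S$, then $\mu_jX_j=0$ for all $j$.*

We use Hurwitz's theorem: a locally uniform limit of zero-free analytic functions on $\mathbb C_+$ is zero-free or identically zero. By (2), each $Y_j(s)$ has positive definite Hermitian part for large real $s$. This rules out the second alternative in each use below.

First, $\det T$ is zero-free for ordinary networks with disconnected graphs, since these are limits of connected ones.

Next let $S=\mathbb C^{2n}$, let the masses be positive integers, and let every $\zeta$ be a power of $\varpi=e^{2\pi i/q}$ for some integer $q$. Build an ordinary covering network with buses $(j,l,t)$, where $1\le l\le\mu_j$ and $t\in\mathbb Z/q$. Bus $(j,l,t)$ carries device $j$.

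For each term $w|X_{ik}-\varpi^hX_{jk}|^2$ and all $l,l',t$, join $(i,l,t)$ to $(j,l',t+h)$ in layer $k$ with weight $w/(\mu_i\mu_j)$. Parallel edges add and loops are discarded. The matrix of this network sends the vector with entries $\varpi^tX_j$ to the vector with entries $\varpi^t(TX)_j/\mu_j$. So $T(s)$ is invertible on $\mathbb C_+$. Scaling and Hurwitz's theorem extend this to all positive masses and all phases.

Now let $S$ be arbitrary, with the masses still positive. Let $\Pi$ be the matrix of the sum of the forms $|X_{ik}-\zeta X_{jk}|^2$ that define $S$, so that $\ker\Pi=S$. By the previous case, $\Pi+tT(s)$ is invertible for $t>0$. Lemma 5 and Hurwitz's theorem show that $T(s)|_S$ is invertible.

Finally allow zero masses. Put $F=T|_S$, $G=(\bigoplus_j Y_j)|_S$ and

$$S_0=\{X\in S:\ LX=0,\ \mu_jX_j=0\text{ for all }j\}.$$

Both $F$ and $F^*$ vanish on $S_0$, and $F+tG$ is invertible for $t>0$. For large real $s$, the Hermitian part of $F$ is positive definite on $S\ominus S_0$. Lemma 5 and Hurwitz's theorem show that $F|_{S\ominus S_0}$ is invertible on $\mathbb C_+$. Thus $\ker F(s)=S_0$, which is the claim.

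### Step 2. Duality

Let $\mathcal E$ be the vector space of pairs $\phi=(\phi_1,\phi_2)$ of maps $\mathbb C\to\mathbb C$ such that $\phi_k(\zeta\xi)=\zeta\phi_k(\xi)$ whenever $|\zeta|=1$. In particular $\phi_k(0)=0$. Consider the real-linear inequalities

$$\langle\phi_k(\xi)-\phi_k(\eta),\xi-\eta\rangle\ge0, \tag{M}$$

$$\sum_{k=1}^2\langle\phi_k(x_k),(Y(s)x)_k\rangle\ge0. \tag{D}$$

The inequalities (M) are indexed by $k,\xi,\eta$. The inequalities (D) are indexed by a device and a vector $x\ne0$.

**Claim.** *For $s\in\mathbb C_+$, any finitely many of these inequalities have a common solution in $\mathcal E$ for which those of type (D) are strict.*

Suppose not. By Motzkin's transposition theorem, some nonnegative combination of the left-hand sides vanishes identically on $\mathcal E$, and the coefficients $\mu_j$ of the inequalities (D) are not all zero. We build a generalized network and a vector $X$ from this combination.

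- For each inequality (D), take a bus with that device, mass $\mu_j$ and value $X_j=x$.
- For each inequality (M), with coefficient $w$, take two buses of mass zero. Give them the values $\xi$ and $\eta$ in layer $k$ and zero in the other layer. Join them in layer $k$ with weight $w$.

Let

$$S=\{(\phi_k(X_{jk}))_{j,k}:\phi\in\mathcal E\}.$$

This is the complex subspace of vectors $V$ such that $V_{ik}=\zeta V_{jk}$ whenever $X_{ik}=\zeta X_{jk}$ with $|\zeta|=1$. It has the form required in Step 1, and it contains $X$.

The vanishing combination says that $\operatorname{Re}V^*T(s)X=0$ for all $V\in S$. Hence $T(s)X\perp S$. But some $\mu_jX_j$ is nonzero, which contradicts Step 1.

### Step 3. A growth estimate

Evaluate all matrices at $i\nu$ and consider the sets

$$I_1=\{\rho>0:\operatorname{Re}Y_{11}<\rho|Y_{12}|\text{ for some device}\},$$

$$I_2=\{\rho>0:\rho\operatorname{Re}Y_{22}<|Y_{21}|\text{ for some device}\}.$$

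Both are open, and both are nonempty by hypothesis. Any $\rho$ outside $I_1\cup I_2$ is an $\ell^\infty$ certificate, and then we are done. Otherwise, since $(0,\infty)$ is connected, there is $\rho\in I_1\cap I_2$.

Replace every $Y$ by $R^{-1}YR$, where $R=\operatorname{diag}(1,\rho)$, and replace $\phi_2(\xi)$ by $\rho\phi_2(\rho\xi)$. This preserves (M), (D) and the existence of certificates. So we may assume $\rho=1$. Then for each $k$, with $l=3-k$, some device satisfies $\operatorname{Re}Y_{kk}(i\nu)<|Y_{kl}(i\nu)|$.

For that device choose $|\zeta_k|=1$ with $\zeta_kY_{kl}(i\nu)=-|Y_{kl}(i\nu)|$. For $0<\tau<1$ put

$$y_k(s)=Y_{kk}(s)+\tau\zeta_kY_{kl}(s),\qquad e_\pm=\sqrt{1-\tau^2}\pm i\tau,\qquad \eta_\pm=1-\sqrt{1-\tau^2}\,e_\pm .$$

Then $|e_\pm|=1$ and $|\eta_\pm|=\tau$. As $\tau\to1$, we have $e_\pm\to\pm i$, and $y_k(i\nu)$ tends to a number with negative real part. Fix $\tau$ so close to $1$ that, for both $k$, the origin is interior to the triangle with vertices $e_+,e_-,y_k(i\nu)$.

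For $\phi\in\mathcal E$ and $r>0$ write $N(r)=\max_k|\phi_k(r)|$. Apply (M) to the pairs $(r,r\eta_\pm)$, and apply (D) to $x_k=r$, $x_l=\tau\zeta_kr$. For $s$ near $i\nu$ this gives

$$\langle\phi_k(r),e_\pm\rangle\ge-N(\tau r),\qquad\langle\phi_k(r),y_k(s)\rangle\ge-C_0N(\tau r),$$

with a constant $C_0$. The triangle contains a fixed disc about the origin, so

$$N(r)\le C\,N(\tau r). \tag{5}$$

Here $C$ is independent of $\phi$, of $r$, and of $s$ near $i\nu$. For each $r$, this used only six inequalities.

There is also a bound in the other direction. Let $r<r'$ and $|e|=1$. Choose $t>0$ with $|r+te|=r'$. Then (M) gives

$$\langle\phi_k(r),e\rangle\le|\phi_k(r')|. \tag{6}$$

The four choices $e=\pm1,\pm i$ give $N(r)\le\sqrt2N(r')$. If all of (M) holds, (6) shows that $N$ is nondecreasing.

Combining these bounds, for each $r>0$ finitely many inequalities imply $N(r)\le C_rN(1)$, uniformly for $s$ near $i\nu$.

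### Step 4. Compactness

Give $\mathcal E$ the topology of pointwise convergence. Let $\mathcal K$ be the closed convex cone of all $\phi\in\mathcal E$ that satisfy every inequality (M), and every inequality (D) at $s=i\nu$.

We show that $\mathcal K\ne\{0\}$. For every finite set of indices and every $\delta>0$, Step 2 gives a solution of those inequalities at $s=i\nu+\delta$. By including a strict inequality (D) with $x=(1,0)$, we ensure $N(1)>0$, and we normalize $N(1)=1$.

These solutions form a net, directed by enlarging the finite set and decreasing $\delta$. By Step 3, the net is eventually bounded at each point. Apply Tychonoff's theorem with values in the Riemann sphere. A subnet converges pointwise, and its limit is finite everywhere. The limit lies in $\mathcal K$ and has $N(1)=1$.

Step 3 also gives two facts about $\mathcal K$. The set $\{\phi\in\mathcal K:N(1)\le1\}$ is compact. Moreover, an element of $\mathcal K$ with $N(1)=0$ is zero.

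### Step 5. A homogeneous multiplier

We find a nonzero element of $\mathcal K$ of the form

$$\phi_k(\xi)=\bar c_k|\xi|^{p-2}\xi,\qquad 1\le p<\infty. \tag{7}$$

Suppose first that $\phi$ and $-\phi$ both lie in $\mathcal K$ for some $\phi\ne0$. Then (M) always holds with equality. Taking $\eta=0$ gives $\phi_k(\xi)=i\beta_k(\xi)\xi$ with $\beta_k$ real. The general equality becomes

$$(\beta_k(\xi)-\beta_k(\eta))\langle i\xi,\eta\rangle=0 .$$

So $\beta_k$ is constant on $\mathbb C\setminus\{0\}$, and $\phi$ has the form (7) with $p=2$.

Suppose now that $\mathcal K$ contains no line. By the two facts in Step 4, $\{\phi(1):\phi\in\mathcal K\}$ is a closed convex cone in $\mathbb C^2$ that contains no line. Hence there is a real-linear functional $g$ with $g(\phi(1))\ge N(1)$ on $\mathcal K$. The set

$$\mathcal B=\{\phi\in\mathcal K:g(\phi(1))=1\}$$

is nonempty, convex and compact.

The cone $\mathcal K$ is invariant under the dilations $\phi\mapsto\phi(t\,\cdot)$. For $t>1$, the map $\phi\mapsto\phi(t\,\cdot)/g(\phi(t))$ is therefore a continuous self-map of $\mathcal B$. By the Schauder–Tychonoff theorem it has a fixed point. Taking $t_n=2^{2^{-n}}$, we obtain $\phi^{(n)}\in\mathcal B$ and real numbers $q_n$ with

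$$\phi^{(n)}(t_n\xi)=t_n^{q_n}\phi^{(n)}(\xi).$$

For $\phi^{(n)}$ we have $2^{q_n}=N(2)/N(1)$. By Step 3, the $q_n$ are nonnegative and bounded.

Let $(\phi,q)$ be a cluster point of $(\phi^{(n)},q_n)$. Then $\phi\in\mathcal B$, and $\phi(t\xi)=t^q\phi(\xi)$ whenever $\log_2t$ is a dyadic rational. Put $p=q+1$ and $\bar c_k=\phi_k(1)$. The pair (7) agrees with $\phi$ at $0$ and on a dense set, and it is continuous away from $0$. So it also satisfies (M) and (D).

In both cases Lemma 4 gives $c_k\in\Sigma_p$, and (D) is (3) with margin $0$. It remains to show that both $c_k$ are nonzero. Suppose $c_l=0$, so that $c_k\ne0$ for $k=3-l$. Then (D) gives $\operatorname{Re}c_k(Y_{kk}+Y_{kl}\xi)\ge0$ for all $\xi\in\mathbb C$. This forces $Y_{kl}(i\nu)=0$ for every device, contrary to the hypothesis. Proposition 7 is proved. ∎

### Proof of Theorem 1(b)

Condition (C1) is stability of the one-bus networks.

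Suppose $b(i\nu)=0$ for some device. Connect two copies of it, with communication weight $\gamma\nu^2/2$ and any power line. Then $X_1=(0,1)$, $X_2=(0,-1)$ is a null vector of $T(i\nu)$, so the network is not stable. This proves (C2).

Proposition 7 now supplies the certificates. ∎

### Proof of Theorem 1(c)

Replacing $u$ by $u+\delta$ adds $i\nu\delta(i\nu)$ to $Y_{11}(i\nu)$ and changes nothing else. The values $\delta(i\nu)$ fill the open disc of radius $\varepsilon$: it suffices to use real constants and real multiples of $(\beta-s)/(\beta+s)$ with $\beta>0$. So a margin-$0$ certificate for $\mathcal F_\varepsilon$ is a margin-$\varepsilon$ certificate for $\mathcal F$. The "only if" direction follows by applying (b) to $\mathcal F_\varepsilon$.

Conversely, a margin-$\varepsilon$ certificate for $\mathcal F$ has positive margin on each finite subset of $\mathcal F_\varepsilon$. Condition (C2) and the second row of $Y$ are unchanged by the perturbation.

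Along the path $u+t\delta$, $0\le t\le1$, the polynomial $\det Z(s)\det(sI-A)$ has constant degree; here $A$ includes the states of $\delta$. It does not vanish at $0$, by (2). It has no other imaginary root, by Lemma 6 with $n=1$. So (C1) persists. Part (a) now applies to every finite subset of $\mathcal F_\varepsilon$, and hence to every network. ∎

## 6. Proof of Theorem 3

For finite $p$ put

$$t=1-1/p,\qquad\kappa=2\sqrt{t(1-t)},\qquad d_k=i\nu c_k .$$

Then $Q(x)=\operatorname{Re}\sum_kd_k|x_k|^{p-2}\bar x_k(Zx)_k$. The sector condition becomes $\operatorname{Im}d_k\ge|2t-1||d_k|$, and it implies $|\operatorname{Re}d_k|\le\kappa|d_k|$.

Normalize $|d_1|=1$ and put $w=|d_2|$. For $|x_1|=1$ and $|x_2|=r$, put $R=wr^p$. Then

$$r=(R/w)^{1-t},\qquad wr^{p-1}=w^{1-t}R^t .$$

**Lower bound.** Let $\lambda>e$ and $t=1/\log\lambda$, and suppose

$$K\le K_-:=\kappa^2(t/4)^t\big((1-t)(\lambda-1)\big)^{1-t}.$$

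Choose $m=\kappa t/(4K)$, $d_1=\kappa+i|2t-1|$ and $d_2=wd_1$, where $w$ is defined by $(\kappa/2)^t((1-t)\kappa w)^{1-t}=1$. The inequality $\alpha^t\beta^{1-t}\le\alpha+\beta$ gives

$$r\le\frac\kappa2+(1-t)\kappa R,\qquad Kw^{1-t}R^t\le\kappa(\lambda-1)+\frac{\kappa tR}2 .$$

For device $B$ we have $|a(i\nu)|\le K$ and $\operatorname{Re}(d_1a(i\nu))\ge0$. Therefore

$$Q_A\ge\kappa(1+R)-r-m\nu(1+R),$$

$$Q_B\ge\kappa(\lambda+R)-r-Kw^{1-t}R^t-m\nu(1+R).$$

Both right-hand sides are at least $\frac\kappa2(1+tR)-m\nu(1+R)$. For $\nu\le K$ this is at least $\kappa/4$. By homogeneity and continuity, (3) holds with margin $\kappa/4$.

For $\nu\ge K$ we have $|a(i\nu)|\le1$ and $\operatorname{Re}a(i\nu)\geq0$. Take $p=2$ and $d_1=d_2=1$. Then

$$Q_A\ge1-r+r^2\ge\tfrac34,\qquad Q_B\ge\lambda-2r+r^2\ge\lambda-1 .$$

Condition (C2) is clear. For (C1), we have $\det Z_A=(1+ms)^2$ and $\det Z_B(0)=\lambda$. Also

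$$\frac{\det Z_B}{ms}=\frac{\lambda}{ms}+\lambda+1+ms+\frac{K}{1+s}$$

has positive real part for $\operatorname{Re}s\ge0$, $s\ne0$. Theorem 1(a) now gives

$$K^*\ge K_-\sim4t\lambda^{1-t}=\frac{4\lambda}{e\log\lambda}.$$

**Upper bound.** Suppose $\{A,B\}$ is plug-and-play for some $m>0$. Theorem 1(b) gives a certificate at every $\nu$. Its exponent is finite, because device $A$ has $\operatorname{Re}Y_{11}=-m\nu^2<0$.

Let $\delta_\nu$ be the largest value of $|Z_{kk}(i\nu)/Z_{kk}(0)-1|$ over both devices and both $k$. Then $\delta_\nu\to0$ as $\nu\to0$. With $\kappa'=\kappa+\delta_\nu$,

$$\operatorname{Re}(d_kZ_{kk}(i\nu))\le\kappa'|d_k|Z_{kk}(0).$$

Put $\Lambda=\lambda+K+1$. Choosing the phase of $x_2$ in $Q_A\ge0$ and in $Q_B\ge0$ gives, for all $R>0$,

$$(R/w)^{1-t}\le\kappa'(1+R), \tag{8}$$

$$|a(i\nu)|\,w^{1-t}R^t\le\kappa'(\lambda+K+R)+(R/w)^{1-t}\le\kappa'(\Lambda+2R). \tag{9}$$

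For $\sigma>0$, take $R=1/\sigma$ in (8) and $R=\sigma\Lambda$ in (9). Multiplying eliminates $w$:

$$\frac{|a(i\nu)|}{\Lambda}\le(1+2\sigma)^2\,\kappa'^2\,(\sigma^2\Lambda)^{-t}. \tag{10}$$

Take $\sigma=1/\log\lambda$, with $\lambda$ so large that $h:=\log(\sigma^2\lambda)>0$. We have $\kappa'^2\le4t+2\delta_\nu+\delta_\nu^2$ and $te^{-th}\le1/(eh)$. Letting $\nu\to0$ therefore gives, however $p$ depends on $\nu$,

$$\frac K{\lambda+K+1}\le\frac{4(1+2\sigma)^2}{eh}=\frac{4+o(1)}{e\log\lambda}.$$

This bound does not depend on $m$, and it matches the lower bound.

**Restricted exponents.** Suppose the exponents come from a fixed finite set. Then one finite exponent $p$ occurs along a sequence $\nu\to0$. With $\sigma=1$, (10) gives $K\le9\kappa^2\Lambda^{1/p}$. This is impossible for $p=1$, where $\kappa=0$. For $p>1$ it gives $K=O(\lambda^{1/p})$.

For $p=2$, take instead $R=1$ in (8) and $R=\Lambda/2$ in (9). This gives $K^2\le32\Lambda$. ∎

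## 7. The turbine model of [1]

Theorem 1 also improves the second-order example in [1]. Consider devices with

$$a=b=\mu+G,\qquad u=\lambda-\mu>0,\qquad G=\frac{K}{(1+\tau_1s)(1+\tau_2s)},$$

where $\mu,K,\tau_1,\tau_2>0$. The gain condition in [1] is $K<8\mu$. When $\tau_1=\tau_2$, dissipativity fails for $K>8\mu$, because $\min_\nu\operatorname{Re}G(i\nu)=-K/8$.

**Corollary 8.** A family of such devices is plug-and-play if there are common numbers $\tau,\nu_0>0$ such that every device satisfies

$$\frac{\tau_1\tau_2}{\tau_1+\tau_2}\le\tau,\qquad K\le\mu\tau_1\tau_2\nu_0^2,\qquad \begin{pmatrix}\lambda-M\tau\nu_0^2&\mu\\ \mu&\mu-\gamma\tau\nu_0^2\end{pmatrix}\succ0 .$$

*Proof.* Use $p=2$ and $c_1=c_2=d/(i\nu)$. Since $Z$ is symmetric, the Hermitian part of $dZ$ is its entrywise real part.

For $\nu\le\nu_0$ take $d=1+i\nu\tau$. The first condition gives $\operatorname{Re}(dG)\ge0$, so $\operatorname{Re}(dZ)$ dominates the displayed matrix. For $\nu>\nu_0$ the second condition gives $|G|<\mu$, so $d=1$ gives $\operatorname{Re}Z\succ0$. Every finite subfamily therefore has a positive margin at each frequency.

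Condition (C2) holds because $\operatorname{Im}G(i\nu)\ne0$ for $\nu>0$. The same certificates apply as $K$ decreases to $0$, so no root of $\det Z$ crosses the imaginary axis along the way. At $K=0$, the polynomial $\det Z=(Ms+\lambda)(\gamma s+\mu)-\mu^2$ is Hurwitz. So (C1) holds, and Theorem 1(a) applies. ∎

For example, take $\mu=M=1$, $\lambda=4$, $\gamma=\tfrac12$, $\tau_1=\tau_2=2\tau$ and $\nu_0^2=1/\tau$. Every gain $K\le2\tau_1$ is then admissible, however large $\tau_1$ is, whereas dissipativity requires $K\le8$.
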